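# The Elias–Hogancamp theorem without projectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elias and Hogancamp computed the triply graded homology of the $(n,n)$ torus link, and of a family of complexes $C_v$ containing it, using categorified Young symmetrizers. We give a short proof in which the symmetrizers are replaced by the functor that records the multiplicity of $R$ in a Soergel bimodule. The eigenmap on which the known proofs depend then becomes multiplication by a linear form.

## 1. Introduction

### Notation

We use the conventions of [EH]. Let $R=R_n=\mathbb Q[x_1,\dots,x_n]$ with $\deg x_i=2$. On a bimodule, $x_i$ and $x_i'$ denote the left and right actions. Juxtaposition denotes $\otimes_R$, and $\sqcup$ places braids or bimodules side by side.

The upward shifts in internal, Hochschild and homological degree are $Q,A,T$. We put
$$q=Q^2,\qquad a=AQ^{-2},\qquad t^{1/2}=TQ^{-1}.$$
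A sum of shifts denotes a direct sum. A graded space is *even* if it lies in even $T$-degrees, and *pure* if it lies in $T$-degrees of a single parity.

Let $B_i=Q^{-1}R\otimes_{R^{s_i}}R$. We identify a braid with its Rouquier complex, which is a product of the complexes
$$\sigma_i=(B_i\to TQ^{-1}R),\qquad \sigma_i^{-1}=(T^{-1}QR\to B_i).$$
The differentials are $1\otimes1\mapsto1$ and $1\mapsto x_i\otimes1-1\otimes x_{i+1}$. For a complex $C$, apply Hochschild cohomology $\mathrm{HH}$ to each term and let $\mathrm{HHH}(C)$ be the homology of the result. For a braid this is, up to a shift, the Khovanov–Rozansky homology of its closure [Kh]. The closure of the full twist $\mathrm{FT}_n$ is the $(n,n)$ torus link.

Let $v$ be a binary word with $k$ zeros and $\ell=|v|$ ones. Consider the permutation that sends $1,\dots,k$ to the positions of the zeros and $k+1,\dots,k+\ell$ to the positions of the ones, both in increasing order. Let $\beta_v$ be its positive braid lift. Writing $\bar\beta$ for the braid word $\beta$ read backwards, put
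$$\mathrm{Tw}_v=\bar\beta_v\beta_v,\qquad W_v=\mathrm{Tw}_v\,(\mathrm{FT}_k\sqcup 1_\ell).$$

Define $f_v(q,a,t)$ by
$$f_\emptyset=1,\qquad f_{v1}=(t^{|v|}+a)f_v,\qquad f_{v0}=qf_{0v}+f_{1v}.\tag{1}$$
These rules determine $f_v$, by induction on length plus number of zeros. Indeed, the last rule moves trailing zeros to the front, and for the zero word it reads $(1-q)f_{0^n}=f_{10^{n-1}}$.

### The theorem

**Theorem** (Elias–Hogancamp [EH]).

**(a)** *The Poincaré series of $\mathrm{HHH}(\mathrm{FT}_n)$ is $f_{0^n}$.*

**(b)** *Let $K_\ell$, $\ell\ge1$, be any bounded complexes of Soergel bimodules on $\ell$ strands such that*

- (K1) $K_1=R_1$;
- (K2) *there are distinguished triangles*
$$q(K_\ell\sqcup1)\to (K_\ell\sqcup1)\,\sigma_\ell\cdots\sigma_1\sigma_1\cdots\sigma_\ell\to K_{\ell+1}\to;$$
- (K3) $B_iK_\ell\simeq0\simeq K_\ell B_i$ *for $1\le i<\ell$.*

*Put $\hat K_\ell=\mathrm{Cone}(x_\ell\colon qK_\ell\to K_\ell)$, $\hat K_0=\mathbb Q$ and $C_v=W_v(1_k\sqcup\hat K_\ell)$. Then the Poincaré series of $\mathrm{HHH}(C_v)$ is $f_v$ for every word $v$.*

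*In particular, all these homologies are even.*

Conditions (K1)–(K3) are the ones by which [EH] introduces its complexes $K_\ell$, so (b) is the full main theorem of that paper.

### Previous proofs

The method of [EH] was extended by Hogancamp [H2] and Mellit [M]. Its most streamlined form that I know is due to Hogancamp and Mellit [HM], who treat all positive torus links over $\mathbb Z$.

These proofs need the $K_\ell$ even for part (a). They import from Hogancamp's paper [H1] the existence of the $K_\ell$ and a Markov formula for them; see [HM, §2.4]. The $K_\ell$ are extracted from infinite idempotent complexes $P_\ell$, which are homotopy colimits of torus braids. The first map in (K2), called the eigenmap, comes from the structure theory of $P_\ell$ and its endomorphism ring [H1, §4].

### What is new

We close only the first $k$ strands of $W_v$. To the resulting complex on $\ell$ strands we apply a functor $\mathrm{sgn}$, which discards every indecomposable summand other than $R$. It categorifies the sign character of the Hecke algebra.

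The gain is that $\mathrm{sgn}(B_iM)$ is zero, whereas $K_\ell B_iM$ is only contractible. This has three consequences.

- The eigenmap is replaced by multiplication by a linear form on one term of a complex (Proposition 5). No homotopies have to be constructed.
- The Markov step of the recursion becomes the identity $\mathrm{sgn}(M\sqcup1)=\mathrm{sgn}\,M$.
- The recursion, the parity statement and part (a) are proved without $P_\ell$ or $K_\ell$.

The $K_\ell$ appear only in §6, because the statement of (b) mentions them. There they contribute a factor $\prod_{i=0}^{\ell-1}(t^i+a)$, and only the hypotheses (K1)–(K3) are used.

Besides basic homological algebra and the Krull–Schmidt theorem, we use two results.

- **Rouquier [R].** The complexes $\sigma_i^{\pm1}$ satisfy the braid group relations up to homotopy equivalence.
- **Soergel [S].** Up to shift, the indecomposable Soergel bimodules $B_w$ are indexed by the permutations $w$, with $B_e=R$. If $s_{i_1}\cdots s_{i_r}$ is a reduced word for $w$, then $B_w$ is a summand of $B_{i_1}\cdots B_{i_r}$.

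No result of [EH], [H1] or [HM] is assumed, but several ideas come from those papers. The braids $W_v$, their recursion and the use of parity are from [EH]. The idea of comparing positive and negative Coxeter braids, and evaluating the cone by Markov moves, is from [H1]. It has an $\mathfrak{sl}_2$ precursor in [CK]. The facts in §2 are standard (compare [H1, §3] and [GHMN]), and we include their proofs.

## 2. Standard facts

### Two strands

Fix $i$ and put $u=x_i-x_{i+1}'$ and $z=x_{i+1}'-x_{i+1}$. On $R$ and on $B_i$ we have $z=x_i-x_i'$. Let $E$ be the polynomial ring in $x_{i+1}'$ and the $x_j$ with $j\ne i$. Eliminating $x_i'$ gives
$$R=E[u]/(z),\qquad QB_i=E[u]/(uz).\tag{2}$$
The differential of $\sigma_i$ is the quotient map, and that of $\sigma_i^{-1}$ is multiplication by $u$. So the following four-term complex, written without shifts, is exact:
$$Z_i=\big(R\xrightarrow{u}B_i\xrightarrow{z}B_i\to R\big).$$

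**Lemma 1.** *We have $Z_iB_i\simeq0$ and $\sigma_iB_i\simeq QB_i$.*

*Proof.* As complexes of free left $R$-modules, $Z_i\simeq0$ and $\sigma_i\simeq QR$. The left and right actions of $R^{s_i}$ agree on every term, so these are also equivalences of complexes of $(R,R^{s_i})$-bimodules. Now apply $Q^{-1}(-)\otimes_{R^{s_i}}R$. ∎

### Partial trace

Let $\mathcal D_n$ be the derived category of graded $R_n$-bimodules, with $A$ as its cohomological shift. We regard it as an additive category. Complexes over it are bounded and graded by $T$, and functors are applied to them termwise.

Let $\mathcal S_n\subset\mathcal D_n$ be the full subcategory of objects of the form
$$M\cong\bigoplus_w V_w\otimes_{\mathbb Q}B_w.\tag{3}$$
Here each $V_w$ is a $(Q,A)$-graded vector space whose part in $Q$-degrees $\le d$ is finite-dimensional for every $d$. Soergel bimodules act on $\mathcal S_n$ from both sides. The objects of $\mathcal S_0$ are bigraded vector spaces.

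Closing the first strand is the functor $\mathrm{tr}\colon\mathcal D_n\to\mathcal D_{n-1}$ given by the total complex
$$\mathrm{tr}\,M=\big(M\xrightarrow{x_1-x_1'}aM\big).$$
We view it as a complex of bimodules over $\mathbb Q[x_2,\dots,x_n]\cong R_{n-1}$. The $n$-fold iterate is the Koszul complex, so $\mathrm{tr}^n=\mathrm{HH}$.

**Lemma 2.**

1. *If $N,N'$ are Soergel bimodules on strands $2,\dots,n$, then $\mathrm{tr}(NMN')\cong N\,\mathrm{tr}(M)\,N'$. Also $\mathrm{tr}(M\sqcup1)\cong\mathrm{tr}(M)\sqcup1$. Both isomorphisms are natural.*
2. *If $\beta$ is a braid and $\gamma$ is a braid on its first $k$ strands, then $\mathrm{tr}^k(\gamma\beta\gamma^{-1})\simeq\mathrm{tr}^k\beta$.*
3. *We have $\mathrm{tr}\,\sigma_1\simeq t^{1/2}R_{n-1}$ and $\mathrm{tr}\,\sigma_1^{-1}\simeq aQ^{-1}R_{n-1}$.*
4. *The functor $\mathrm{tr}$ maps $\mathcal S_n$ to $\mathcal S_{n-1}$.*

*Proof.* (1) This is immediate from the definition.

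(2) By the Koszul resolution, $\mathrm{tr}^kM$ is a fixed shift of $R_k\otimes^L_{R_k\otimes R_k}M$. A Soergel bimodule $N$ on the first $k$ strands is free on each side. Hence $\mathrm{tr}^k(NM)$ and $\mathrm{tr}^k(MN)$ are both that shift of $N\otimes^L_{R_k\otimes R_k}M$, naturally in $N$ and $M$. Apply this to the terms of $\gamma$ and $\beta\gamma^{-1}$.

(3) Take $i=1$ in (2) and put $\bar R=E/(z)=R_{n-1}$. As $\bar R$-bimodules,
$$R=\bar R[u],\qquad QB_1=E\oplus u\bar R[u].\tag{4}$$
Since $x_1-x_1'$ acts as $z\in E$, we may compute $\mathrm{tr}$ summand by summand. It turns $\bar R$ into $(1+a)\bar R$, and it turns $E$ into $(E\xrightarrow{z}aE)\cong a\bar R$.

In $\sigma_1^{-1}$, the differential maps $\bar R[u]$ isomorphically onto $u\bar R[u]$. This leaves $Q^{-1}E$, whose trace is $aQ^{-1}\bar R$. In $\sigma_1$, the two copies of $u\bar R[u]$ cancel and leave $Q^{-1}(E\to T\bar R)$. After taking the trace, the two copies of $a\bar R$ cancel and leave $TQ^{-1}\bar R$.

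(4) By (4), $\mathrm{tr}\,R$ and $\mathrm{tr}\,B_1$ are sums of shifts of $R_{n-1}$ and lie in $\mathcal S_{n-1}$. (For $n=1$ we simply have $\mathrm{tr}\,R=(1+a)\mathbb Q[x_1]$.) Every permutation has a reduced word containing $s_1$ at most once. So $B_w$ is a summand of $N$ or of $NB_1N'$, with $N,N'$ as in part 1. Thus $\mathrm{tr}\,B_w$ is a summand of an object of $\mathcal S_{n-1}$.

Such a summand is the direct sum of its shifted cohomology bimodules, because the ambient object is. Those bimodules are sums of shifted indecomposable Soergel bimodules by the Krull–Schmidt theorem, which holds for graded modules that are bounded below and finite-dimensional in each degree. ∎

## 3. The sign functor

Fix a decomposition (3) of each object of $\mathcal S_n$ and define
$$\mathrm{sgn}\,M=V_e.$$
A morphism in $\mathcal S_n$ is a column-finite matrix of morphisms between shifts of the $B_w$. Its entries between equal shifts of $R$ are scalars. We define $\mathrm{sgn}$ of the morphism to be the matrix of these scalars.

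This respects composition. Indeed, a composite $R\to L\to R$ through any other shifted indecomposable $L$ is zero, since otherwise $R$ would be a summand of $L$. For a complex $C$ over $\mathcal S_n$ we write
$$h(C)=H(\mathrm{sgn}\,C).$$

**Lemma 3.** *We have $\mathrm{sgn}(B_iM)=0$. Consequently $\mathrm{sgn}(\sigma_i^{\pm1}C)\cong t^{\pm1/2}\,\mathrm{sgn}\,C$ and $\mathrm{sgn}(C\sqcup1)\cong\mathrm{sgn}\,C$.*

*Proof.* We may assume that $M$ is a Soergel bimodule. Put $\alpha=x_i-x_{i+1}$, so that $1,\alpha$ is a basis of $R$ over $R^{s_i}$. Suppose a shift of $R$ is a summand of $R\otimes_{R^{s_i}}M$, with generator $m=1\otimes m_1+\alpha\otimes m_2$. The equation $\alpha m=m\alpha$ gives $m_1=m_2\alpha$, so
$$m=(1\otimes m_2)\alpha+\alpha(1\otimes m_2).$$
Projecting onto the summand gives $1\in\alpha R$, a contradiction.

The consequences follow from the definition of $\sigma_i^{\pm1}$ and the fact that each $B_w$ with $w\ne e$ is a summand of some $B_iM$. ∎

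The next lemma says that, when parity permits, any functor killing the nontrivial $B_w$ is a multiple of $\mathrm{sgn}$.

**Lemma 4.** *Let $G$ be a linear functor from $\mathcal S_n$ to bounded complexes of bigraded vector spaces, commuting with shifts and direct sums. Suppose that $G(B_w)$ is acyclic for $w\ne e$, and that $V=H(G(R))$ is finite-dimensional and pure. If $C$ is a complex over $\mathcal S_n$ and $h(C)$ is pure, then the total complex $G(C)$ has homology $V\otimes h(C)$.*

*Proof.* The spectral sequence of the double complex $G(C)$ has first page
$$H(G(C^j))=V\otimes\mathrm{sgn}\,C^j.$$
Its differential is induced by the entries of $d_C$ between shifts of $R$. The scalar entries contribute $1\otimes\mathrm{sgn}(d_C)$.

Every other nonzero entry is an element of $\mathrm{Ext}^*(R,R)$ of positive $A$-degree, or of $A$-degree zero and positive $Q$-degree. Such an element strictly raises the $(A,Q)$-degree on $V$ in the lexicographic order. Filtering by this degree therefore gives a finite filtration of the first page, with associated graded complex $V\otimes\mathrm{sgn}\,C$.

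Thus two successive spectral sequences lead from $V\otimes h(C)$ to $H(G(C))$. All their differentials raise the total $T$-degree by one. They vanish because $V\otimes h(C)$ is pure. ∎

## 4. The long exact sequence

**Proposition 5.** *Let $\ell\ge0$ and $J=\sigma_1\cdots\sigma_\ell\,\sigma_\ell\cdots\sigma_1$. If $C$ is a complex over $\mathcal S_{\ell+1}$ and $h(C)$ is even, then there is a long exact sequence*
$$\cdots\to q\,h(\mathrm{tr}\,C)\to h(\mathrm{tr}(JC))\to(t^\ell+a)\,h(C)\to\cdots.$$
*The two maps between the displayed terms have degree zero, and the connecting map raises the $T$-degree by one.*

*Proof.* Put $\Phi=\mathrm{sgn}\circ\mathrm{tr}$, $X=\sigma_1\cdots\sigma_\ell$ and $Y=\sigma_1^{-1}\cdots\sigma_\ell^{-1}$, so that $J=XY^{-1}$. We will construct a chain map
$$\psi\colon q\,\Phi(YM)\to\Phi(XM),$$
natural in $M\in\mathcal S_{\ell+1}$, whose cone $G(M)$ satisfies the hypotheses of Lemma 4 with $V=(t^{\ell/2}+at^{-\ell/2})\mathbb Q$.

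This suffices. By Lemma 3, $h(Y^{-1}C)=t^{\ell/2}h(C)$. By Lemma 4, $G(Y^{-1}C)$ then has homology $(t^\ell+a)h(C)$. The long exact sequence of this cone is the required one.

For $\ell=0$ take $\psi=x_1$. Since $\Phi(R)=(1+a)\mathbb Q[x_1]$, we get $V=(1+a)\mathbb Q$. From now on let $\ell\ge1$. Lemmas 2(1) and 3 give
$$\Phi(B_iM)=0,\qquad \Phi(\sigma_i\,\cdot)\cong t^{1/2}\Phi(\cdot)\qquad\text{for } i\ge2.\tag{5}$$

*Step 1: the map.* The terms of $X$ and $Y$ are sums of shifts of products $B_{i_1}\cdots B_{i_r}$ with $i_1<\dots<i_r$. Put $D_j=B_1\cdots B_j$, with $D_0=R$. Any product other than a $D_j$ contains some $B_i$ with $i\ge2$ but not $B_{i-1}$. That factor commutes to the front, so (5) kills the term. Omitting shifts, we are left with
$$\Phi(YM)=\big(\Phi(D_0M)\to\Phi(D_1M)\to\cdots\to\Phi(D_\ell M)\big),$$
$$\Phi(XM)=\big(\Phi(D_\ell M)\to\cdots\to\Phi(D_1M)\to\Phi(D_0M)\big).$$
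In both complexes, $\Phi(D_\ell M)$ sits in $T$-degree zero. On this term let $\psi$ be induced by the endomorphism $z$ of the factor $B_\ell$. On all other terms let $\psi=0$. This is a chain map because $Z_\ell$ is a complex.

*Step 2: $G(B_\ell M)$ is acyclic.* For $j\le\ell-2$ we have $D_jB_\ell\cong B_\ell D_j$, so these terms vanish by (5). Up to signs, the four remaining terms form the complex $\Phi(D_{\ell-1}Z_\ell B_\ell M)$. It is contractible by Lemma 1.

*Step 3: $G(B_iM)$ is acyclic for $i<\ell$.* Let $U$ be $X$ or $Y$. In the braid group, $U\sigma_i=\sigma_{i+1}U$. By Lemma 1 and (5),
$$Q\,\Phi(UB_iM)\simeq\Phi(U\sigma_iB_iM)\simeq\Phi(\sigma_{i+1}UB_iM)\cong t^{1/2}\,\Phi(UB_iM).$$
So the homology of the bounded complex $\Phi(UB_iM)$ is invariant under a shift of nonzero $T$-degree, and must vanish.

Steps 2 and 3 show that $G(B_w)$ is acyclic for every $w\ne e$.

*Step 4: the value at $R$.* By Lemmas 2(1), 2(3) and 3,
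$$\Phi(X)\simeq t^{\ell/2}\,\mathbb Q,\qquad q\,\Phi(Y)\simeq qaQ^{-1}t^{-(\ell-1)/2}\,\mathbb Q=Tat^{-\ell/2}\,\mathbb Q.$$
These have opposite parities, so $\psi$ is zero on homology. Hence $V=(t^{\ell/2}+at^{-\ell/2})\mathbb Q$. ∎

## 5. The recursion, and proof of (a)

**Lemma 6.** *Let $v$ have length $n$ and $k$ zeros. On $n+1$ strands put $c=\sigma_k\cdots\sigma_1$ and $d=\sigma_n\cdots\sigma_{k+1}$. Then*
$$W_{v1}=W_v\sqcup1,\qquad W_{1v}=c\,W_{0v}\,c^{-1},\qquad W_{v0}=\bar d\,d\;W_{1v}.$$

*Proof.* From the definition of $\beta_v$,
$$\beta_{v1}=\beta_v\sqcup1,\qquad\beta_{0v}=1\sqcup\beta_v,\qquad\beta_{1v}=(1\sqcup\beta_v)\,\bar c,\qquad\beta_{v0}=(\beta_v\sqcup1)\,d.$$
The first identity follows at once.

Put $\tau=\mathrm{Tw}_{0v}=1\sqcup\mathrm{Tw}_v$. The braid $dc=\sigma_n\cdots\sigma_1$ satisfies $(\gamma\sqcup1)\,dc=dc\,(1\sqcup\gamma)$ for every braid $\gamma$ on $n$ strands. Hence
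$$\mathrm{Tw}_{1v}=c\,\tau\,\bar c,\qquad \mathrm{Tw}_{v0}=\bar d\,(\mathrm{Tw}_v\sqcup1)\,d=\bar d\,d\;c\,\tau\,c^{-1}.$$
Since $\mathrm{FT}_{k+1}=c\,\bar c\;\mathrm{FT}_k$, we obtain
$$W_{0v}=\tau\,\mathrm{FT}_{k+1},\qquad W_{1v}=c\,\tau\,c^{-1}\,\mathrm{FT}_{k+1},\qquad W_{v0}=\bar d\,d\;c\,\tau\,c^{-1}\,\mathrm{FT}_{k+1}.$$
Finally, $\mathrm{FT}_{k+1}$ commutes with $c$. ∎

For a word $v$ with $k$ zeros, define
$$h_v=h(\mathrm{tr}^kW_v),$$
and let $g_v$ be its Poincaré series. The $Q$-degrees of $h_v$ are bounded below. Since $\mathrm{sgn}$ is the identity on $\mathcal S_0$, we have $h_{0^n}=\mathrm{HHH}(\mathrm{FT}_n)$.

**Proposition 7.** *Every $h_v$ is even, and*
$$g_\emptyset=1,\qquad g_{v1}=g_v,\qquad g_{v0}=q\,g_{0v}+(t^{|v|}+a)\,g_{1v}.\tag{6}$$

*Proof.* Clearly $h_\emptyset=\mathbb Q$. Lemmas 6, 2(1) and 3 give $h_{v1}\cong h_v$.

Let $v$ have $k$ zeros and $\ell$ ones, and put $C=\mathrm{tr}^kW_{1v}$. This is a complex over $\mathcal S_{\ell+1}$. On its $\ell+1$ strands, $\bar d\,d$ is the braid $J$ of Proposition 5. Lemmas 6 and 2 give
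$$h(C)=h_{1v},\qquad h(\mathrm{tr}\,C)\cong h_{0v},\qquad h(\mathrm{tr}(JC))\cong h_{v0}.$$
So, whenever $h_{1v}$ is even, Proposition 5 provides a long exact sequence
$$\cdots\to q\,h_{0v}\to h_{v0}\to(t^\ell+a)\,h_{1v}\to\cdots.\tag{7}$$

Define the *weight* of a word to be its length plus its number of zeros. Suppose that some word has a nonzero class of odd $T$-degree. Among the finitely many such words of least weight, choose a word and an odd class of least $Q$-degree. The word cannot end in $1$, since $h_{v1}\cong h_v$. Write it as $v0$.

The word $1v$ has smaller weight, so $h_{1v}$ is even and (7) applies. Our odd class maps to zero in the third term, so it comes from $q\,h_{0v}$. This gives an odd class of smaller $Q$-degree for the word $0v$, which has the same weight as $v0$. That is a contradiction.

Thus every $h_v$ is even. So (7) is always a short exact sequence, and (6) follows. ∎

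Put $p_\ell=\prod_{i=0}^{\ell-1}(t^i+a)$. By (6), the series $p_{|v|}\,g_v$ satisfy (1). Therefore
$$f_v=p_{|v|}\,g_v.\tag{8}$$
Taking $v=0^n$ proves part (a). ∎

## 6. Proof of (b)

The case $|v|=0$ is part (a). We first show that $\mathrm{HHH}(\hat K_\ell)$ has Poincaré series $p_\ell$ for $\ell\ge1$. For $\ell=1$ this is the cone of $x_1$ on $(1+a)\mathbb Q[x_1]$, which gives $1+a$.

Multiplication by $x_i-x_{i+1}$ factors as $R\to B_i\to R$, so by (K3) it is null-homotopic on $K_\ell$. Hence $\hat K_\ell\simeq L\,K_\ell$, where $L=\mathrm{Cone}(x_1\colon qR\to R)$. Condition (K3) also gives $\hat K_\ell\,\sigma_i^{\pm1}\simeq t^{\pm1/2}\hat K_\ell$ for $i<\ell$.

Multiply (K2) by $L$ on the left and by $\sigma_\ell^{-1}\cdots\sigma_1^{-1}$ on the right. The result is a triangle
$$q(\hat K_\ell\sqcup1)\,\sigma_\ell^{-1}\cdots\sigma_1^{-1}\to(\hat K_\ell\sqcup1)\,\sigma_\ell\cdots\sigma_1\to t^{-\ell/2}\hat K_{\ell+1}\to.$$
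Now close the last strand. Reversing the order of the variables shows that Lemma 2 holds for this strand too. So the first two terms have $\mathrm{HHH}$ equal to
$$Tat^{-\ell/2}\,\mathrm{HHH}(\hat K_\ell)\qquad\text{and}\qquad t^{\ell/2}\,\mathrm{HHH}(\hat K_\ell).$$
By induction these have opposite parities, so the map between them is zero. Thus $\mathrm{HHH}(\hat K_{\ell+1})\cong(t^\ell+a)\,\mathrm{HHH}(\hat K_\ell)$, as claimed.

Finally, let $v$ have $k$ zeros and $\ell\ge1$ ones. Consider the functor $G(M)=\mathrm{tr}^\ell(M\hat K_\ell)$ on $\mathcal S_\ell$. Each $B_w$ with $w\ne e$ is a summand of some $MB_i$, so $G(B_w)$ is acyclic by (K3). The space $H(G(R))=\mathrm{HHH}(\hat K_\ell)$ is finite-dimensional and even. By Lemma 2(1), $\mathrm{HH}(C_v)\cong G(\mathrm{tr}^kW_v)$. Lemma 4 and Proposition 7 now give
$$\mathrm{HHH}(C_v)\cong\mathrm{HHH}(\hat K_\ell)\otimes h_v.$$
This space is even, and by (8) its Poincaré series is $p_\ell\,g_v=f_v$. ∎

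## References

- [CK] B. Cooper and V. Krushkal, *Categorification of the Jones–Wenzl projectors*, Quantum Topol. 3 (2012), 139–180.
- [EH] B. Elias and M. Hogancamp, *On the computation of torus link homology*, Compos. Math. 155 (2019), 164–205; arXiv:1603.00407.
- [GHMN] E. Gorsky, M. Hogancamp, A. Mellit and K. Nakagane, *Serre duality for Khovanov–Rozansky homology*, arXiv:1902.08281.
- [H1] M. Hogancamp, *Categorified Young symmetrizers and stable homology of torus links*, Geom. Topol. 22 (2018), 2943–3002.
- [H2] M. Hogancamp, *Khovanov–Rozansky homology and higher Catalan sequences*, arXiv:1704.01562.
- [HM] M. Hogancamp and A. Mellit, *Torus link homology*, arXiv:1909.00418.
- [Kh] M. Khovanov, *Triply-graded link homology and Hochschild homology of Soergel bimodules*, Internat. J. Math. 18 (2007), 869–885.
- [M] A. Mellit, *Homology of torus knots*, Geom. Topol. 26 (2022), 47–70.
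- [R] R. Rouquier, *Categorification of $\mathfrak{sl}_2$ and braid groups*, Contemp. Math. 406 (2006), 137–167.
- [S] W. Soergel, *Kazhdan–Lusztig-Polynome und unzerlegbare Bimoduln über Polynomringen*, J. Inst. Math. Jussieu 6 (2007), 501–525.
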